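\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Dominating coordinate maps of quasiregular curves]{Dominating coordinate maps of quasiregular curves in product manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\ge 3$ and let $F$ be a non-constant $K$-quasiregular $\vol_N^\times$-curve from an $n$-manifold into a product $N$ of $k$ oriented Riemannian $n$-manifolds. Heikkil\"a, Pankka, and Prywes proved that $F$ has a non-constant quasiregular coordinate map if $K$ is close enough to one, depending on $n$ and $k$.

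We prove this for $K<\sqrt{k/(k-1)}$ and, independently of $k$, for $K^4\log K<cn$, where $c>0$ is an absolute constant. Thus any prescribed distortion is allowed in high dimensions. The conclusion fails for $K=2^{n/2-1}$, so $\sqrt2$ is the sharp bound for products of two $3$-manifolds. For curves in $W^{2,1}_\loc$, the sharp bound is $2^{n/2-1}$ for all $n$ and $k$.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns mappings from an $n$-manifold into a product of $n$-manifolds, and the amount of distortion such a mapping needs in order to turn from one factor to another. We first fix the terminology and recall what is known.

Throughout, $n\ge 3$ and $k\ge 2$, $M$ is a connected and oriented Riemannian $n$-manifold, and $N=N_1\times\cdots\times N_k$ is a Riemannian product of oriented Riemannian $n$-manifolds. The sum of the volume forms of the factors is denoted by $\vol_N^\times$. Following Pankka \cite{P}, a continuous map $F=(f_1,\ldots,f_k)\colon M\to N$ in $W^{1,n}_\loc$ is a \emph{$K$-quasiregular $\vol_N^\times$-curve}, where $K\ge1$, if
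\begin{equation}\label{eq:QRC}
\norm{DF}^n\le K(\star F^*\vol_N^\times)=K(J_{f_1}+\cdots+J_{f_k})
\end{equation}
almost everywhere. Here $\norm{DF}$ is the operator norm and $J_{f_i}$ is the Jacobian determinant of $f_i$. With a single factor, this is the definition of a $K$-quasiregular map.

The individual Jacobians in \eqref{eq:QRC} may change sign. Nevertheless, Heikkil\"a, Pankka, and Prywes \cite[Theorem 1.7]{HPP} proved the following: \emph{there exists $\varepsilon=\varepsilon(n,k)>0$ such that every non-constant $(1+\varepsilon)$-quasiregular $\vol_N^\times$-curve has a coordinate map which is a quasiregular local homeomorphism}. Their proof rests on the stability of Liouville's theorem and a normal family argument, and gives no value for $\varepsilon$. They also constructed curves of large distortion without quasiregular coordinate maps. Ikonen and Pankka \cite[Section 7]{IP} later extended the local injectivity of curves of small distortion to all calibrations having the Liouville property. We are not aware of an earlier explicit bound in the theorem on coordinate maps, or of one that is uniform in $n$ or in $k$.

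\subsection{Dominating coordinate maps}

We say that a coordinate map $f_{i}$ \emph{dominates} a $K$-quasiregular $\vol_N^\times$-curve $F$ if
\[
\norm{DF}^n\le K^{n/(n-2)}J_{f_{i}}
\]
almost everywhere. Then $f_{i}$ is $K^{n/(n-2)}$-quasiregular, and it is non-constant if $F$ is. Our main theorem reads as follows.

\begin{theorem}\label{thm:main}
Let $n\ge3$, $k\ge2$, and $K\ge1$. Suppose that
\begin{equation}\label{eq:range}
K<\sqrt{\frac{k}{k-1}}\qquad\text{or}\qquad K^4\log K<cn,
\end{equation}
where $c=10^{-26}$. Then each non-constant $K$-quasiregular $\vol_N^\times$-curve $F\colon M\to N$ has a unique dominating coordinate map $f_{i_0}$. Moreover, the Hilbert--Schmidt norms of the other differentials satisfy
\begin{equation}\label{eq:others}
\sum_{i\ne i_0}\norm{Df_i}_\HS^2\le\frac{2n\log K}{n-2}\,\norm{DF}^2
\end{equation}
almost everywhere.
\end{theorem}

The first range in \eqref{eq:range} does not depend on $n$. The second does not depend on $k$, it contains a fixed interval $[1,1+\varepsilon]$ for all $n\ge 3$, and it exhausts $[1,\infty)$ as $n\to\infty$. In high dimensions the distortion therefore need not be small. We have not tried to optimize $c$. The maps $x\mapsto(x,ax)$ show that the order $\log K$ in \eqref{eq:others} is optimal as $K\to1$.

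The theory of quasiregular maps, applied to $f_{i_0}$, gives the following consequences.

\begin{corollary}\label{cor:consequences}
Let $F$ be as in Theorem \ref{thm:main}. Then $F$ is discrete, $\star F^*\vol_N^\times>0$ almost everywhere, and $F$ is a local embedding outside a closed null set of topological dimension at most $n-2$. If $M=\R^n$, then $N_{i_0}$ is quasiregularly elliptic.
\end{corollary}

The last statement answers, in the range \eqref{eq:range}, a question in \cite[Section 1]{HPP}. By the Martio--Rickman--V\"ais\"al\"a theorem \cite[Theorem VI.8.14]{R}, the map $f_{i_0}$ is a local homeomorphism when $K$ is close to one, depending only on $n$. Hence the constant $\varepsilon$ in \cite[Theorem 1.7]{HPP} may be taken independent of $k$.

\subsection{The optimal distortion bound}

In the opposite direction we have the following example.

\begin{theorem}\label{thm:example}
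For $n\ge3$ and $k\ge2$, there exists a smooth non-constant $2^{n/2-1}$-quasiregular $\vol^\times_{(\R^n)^k}$-curve $\R^n\setminus\{0\}\to(\R^n)^k$ having no non-constant quasiregular coordinate map.
\end{theorem}

Let $K_0(n,k)$ be the supremum of those $K$ for which every non-constant $K$-quasiregular $\vol_N^\times$-curve has a non-constant quasiregular coordinate map. Theorems \ref{thm:main} and \ref{thm:example} give
\begin{equation}\label{eq:bounds}
\max\left\{\sqrt{\frac{k}{k-1}},\ 10^{-7}\Big(\frac{n}{\log n}\Big)^{1/4}\right\}\le K_0(n,k)\le 2^{n/2-1}.
\end{equation}
For $n=3$ and $k=2$ the two sides agree.

\begin{corollary}
Every non-constant $K$-quasiregular $\vol_N^\times$-curve into a product of two $3$-manifolds has a non-constant quasiregular coordinate map if $K<\sqrt2$. This is false for $K=\sqrt2$.
\end{corollary}

We conjecture that $K_0(n,k)=2^{n/2-1}$ for all $n$ and $k$. For $(n,k)\ne(3,2)$, we can prove this only under an additional regularity assumption.

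\begin{theorem}\label{thm:W21}
Let $n\ge3$, $k\ge2$, and $1\le K<2^{n/2-1}$. Then the conclusions of Theorem \ref{thm:main} hold for all non-constant $K$-quasiregular $\vol_N^\times$-curves in $W^{2,1}_\loc(M,N)$.
\end{theorem}

\subsection*{Outline of the proofs}

For $K<2^{n/2-1}$, the non-zero linear maps satisfying \eqref{eq:QRC} form $k$ disjoint cones, one for each factor. The task is to show that the measurable map $DF$ stays in one of them. This is a separation problem for a differential inclusion; see Ball and James \cite{BJ}. For $2\times2$ matrices there is a general theory due to \v Sver\'ak \cite{Sv}, Faraco and Sz\'ekelyhidi \cite{FS}, and Kirchheim and Sz\'ekelyhidi \cite{KS}. Much less is known in higher dimensions; see Guerra and Tione \cite{GT} for gradient maps. Our proofs do not use Liouville's theorem.

The first range in \eqref{eq:range} is treated in Section \ref{sec:projections}. There all the maps $\sum_jQ_jf_j$, where $Q_j\in\SO(n)$, are quasiregular, and this confines the differences $F(x)-F(x')$ to disjoint cones. The use of a connected family of quasiregular maps for this purpose is taken from \cite{FS}, and the connectedness argument for differences goes back to \cite{Sv}.

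In the second range these maps need not be quasiregular. In Section \ref{sec:high}, we instead count the preimages of a point under $f_i$ at which $Df_i$ dominates. This count behaves like a topological degree up to a small error at each scale. Since the count is an integer, the errors do not accumulate, and we obtain a local index. We then exclude an interface between two directions by looking at a point of least index on it, in the spirit of V\"ais\"al\"a's proof \cite{V} of Chernavskii's theorem on branch sets. The initial bound for the count comes from a variant of the logarithmic estimate used in proofs of Reshetnyak's theorem; see Onninen and Zhong \cite{OZ}.

\section{Failure of domination at distortion $2^{n/2-1}$}

In this section, we construct the curve in Theorem \ref{thm:example} from two M\"obius transformations.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $\iota(x)=(-x_1,x_2,\ldots,x_n)/|x|^2$. This is an orientation preserving conformal involution of $\R^n\setminus\{0\}$. Fix $\zeta\in C^\infty(\R^n)$ with $\zeta(x)=1$ for $|x|\le1$ and $\zeta(x)=0$ for $|x|\ge2$. For $R>1$, set
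\[
f_2(x)=\zeta(x/R)\,\iota(x),\qquad f_1=f_2\circ\iota,\qquad F=(f_1,f_2,0,\ldots,0).
\]

For $1/R\le|x|\le R$, we have $f_1(x)=x$ and $f_2(x)=\iota(x)$. With $a=|x|^{-2}$, convexity gives
\[
\norm{DF}^n=(1+a^2)^{n/2}\le2^{n/2-1}(1+a^n)=2^{n/2-1}(J_{f_1}+J_{f_2}).
\]
For $|x|\ge R$, we have $Df_1=I$ and $\norm{Df_2}\le CR^{-2}$, where $C$ is independent of $R$. Since $2^{n/2-1}>1$, the distortion inequality holds also there if $R$ is large. The case $|x|\le1/R$ follows, because precomposition with $\iota$ exchanges $f_1$ and $f_2$.

Each coordinate map of $F$ vanishes on a non-empty open set. By Reshetnyak's theorem, none of them is a non-constant quasiregular map.
\end{proof}

\section{Preliminaries on almost maximal planes of $\vol^\times_{(\R^n)^k}$}

In this section, we describe the linear maps satisfying \eqref{eq:QRC}, set up the Euclidean notation, and prove the Euclidean case of Theorem \ref{thm:W21}. From now on, $1\le K<2^{n/2-1}$ and
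\[
\Lambda=K^{n/(n-2)},\qquad\gamma=\Big(\frac{2\log\Lambda}{n-1}\Big)^{(n-1)/2}.
\]
The adjugate of a matrix $A$ is denoted by $\adj A$. It satisfies $A\adj A=(\det A)I$, and its norm is the product of the $n-1$ largest singular values of $A$.

\begin{lemma}\label{lem:linear}
Let $L=(L_1,\ldots,L_k)\colon\R^n\to(\R^n)^k$ be a linear map with $\norm{L}=1$. Then $\sum_j|\det L_j|\le1$. If $\sum_j\det L_j\ge1/K$, then there is exactly one index $i$ for which $\det L_i\ge1/\Lambda$. For this index,
\[
\sum_{j\ne i}\norm{L_j}_\HS^2\le2\log\Lambda,\qquad\sum_{j\ne i}\norm{\adj L_j}\le\gamma,
\]
and $|L_iv|\ge|v|/\Lambda$ for $v\in\R^n$. If in addition $K<\sqrt2$, then $|L_iv|\ge|v|/K$.
\end{lemma}

\begin{proof}
Let $P_j=L_j^TL_j$ and $t_j=|\det L_j|^{2/n}\le(\tr P_j)/n$. Since $\sum_jP_j\le I$, we have $\sum_jt_j\le1$, and the first claim follows.

Let $i$ maximize $\det L_i$. Then
\[
\frac1K\le\sum_{\det L_j>0}t_j^{n/2}\le t_i^{n/2-1},
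\]
that is, $\det L_i\ge1/\Lambda$. This inequality implies $t_i>1/2$, so it holds for only one index. The singular values of $L_i$ are at most one, and hence each of them is at least $1/\Lambda$. Further,
\[
\sum_{j\ne i}\tr P_j\le\tr(I-P_i)\le-\log\det P_i\le2\log\Lambda.
\]
The estimate for the adjugates follows, since $\norm{\adj L_j}\le(\tr P_j/(n-1))^{(n-1)/2}$ and $(n-1)/2\ge1$.

Suppose now that $K<\sqrt2$. Let $v,v_2,\ldots,v_n$ be an orthonormal basis and let $b_j=\frac1{n-1}\sum_{l\ge2}|L_jv_l|^2$. Then $\sum_jb_j\le1$ and, by Hadamard's inequality,
\[
\frac1K\le\sum_j|L_jv|\,b_j^{(n-1)/2}\le\max_j|L_jv|.
\]
Thus the closed sets $\{v\in\mathbb S^{n-1}\colon|L_jv|\ge1/K\}$ cover the sphere. They are disjoint, since $K^{-2}>1/2$, so one of them is the whole sphere. Its index $j$ satisfies $t_j>1/2$, and hence $j=i$.
\end{proof}

We call $i$ the \emph{dominating index} of $L$ and of its positive multiples.

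Until Section \ref{sec:last}, $\Omega\subset\R^n$ is a domain and $F\colon\Omega\to(\R^n)^k$ is a non-constant $K$-quasiregular $\vol^\times_{(\R^n)^k}$-curve. We write $J_i=J_{f_i}$. By Onninen and Pankka \cite{OP}, $F\in W^{1,p}_\loc$ for some $p>n$. Hence $F$ is differentiable almost everywhere and the area formula holds for each $f_i$.

Let $\Omega_i$ be the set of points of differentiability at which $DF$ is non-zero, satisfies \eqref{eq:QRC}, and has dominating index $i$. After discarding null sets, we may assume that the sets $\Omega_i$ are Borel and consist of Lebesgue points of all the functions $\chi_{\Omega_j}J_j$. Then $DF=0$ almost everywhere outside $\bigcup_i\Omega_i$, and
\begin{equation}\label{eq:pointwise}
\norm{DF}^n\le\Lambda J_i\quad\text{and}\quad\sum_{j\ne i}\norm{\adj Df_j}\le\gamma\norm{DF}^{n-1}\qquad\text{on }\Omega_i.
\end{equation}
Our aim is to show that one of the sets $\Omega_i$ has full measure in $\Omega$. We call a point \emph{regular} if one of them has full measure in some neighborhood of the point.

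We use the following classical facts; see Rickman \cite{R}. A map $g\in W^{1,n}_\loc(\Omega,\R^n)$ satisfying $\norm{Dg}^n\le CJ_g$ has a continuous representative. If $g$ is non-constant, then it is discrete, open, and sense-preserving, and $J_g>0$ almost everywhere. Its branch set is closed, has measure zero and topological dimension at most $n-2$, and has connected complement. Precomposition with a quasiconformal map preserves $W^{1,n}_\loc$ and obeys the chain rule.

\begin{lemma}\label{lem:closed}
Suppose that the $\R^n$-valued $1$-form $\chi_{\Omega_i}\,df_i$ is weakly closed for each $i$. Then one of the sets $\Omega_i$ has full measure in $\Omega$.
\end{lemma}

\begin{proof}
Since $F$ is non-constant, some $\Omega_i$ has positive measure. In each ball $B\Subset\Omega$, we have $\chi_{\Omega_i}Df_i=Dg$ for some $g\in W^{1,n}(B,\R^n)$, and $\norm{Dg}^n\le\Lambda J_g$. Thus $g$ is constant or $J_g>0$ almost everywhere. Hence $\Omega_i$ has zero or full measure in $B$. The claim follows, since $\Omega$ is connected.
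\end{proof}

\begin{proposition}\label{prop:W21}
If $F\in W^{2,1}_\loc$, then one of the sets $\Omega_i$ has full measure in $\Omega$.
\end{proposition}

\begin{proof}
The linear maps of unit norm having dominating index $j$ form a compact set $\mathcal C_j$, and these sets are disjoint. Fix $i$. Let $\zeta$ be a smooth function on the non-zero linear maps which is positively homogeneous of degree zero, equals one near $\mathcal C_i$, and vanishes near $\mathcal C_j$ for $j\ne i$. The map $\Psi(L)=\zeta(L)L_i$, where $\Psi(0)=0$, is Lipschitz and smooth away from the origin.

Thus $\chi_{\Omega_i}Df_i=\Psi(DF)$ belongs to $W^{1,1}_\loc$. Its derivative vanishes almost everywhere on $\{DF=0\}$ and is given by the chain rule elsewhere, so it equals $\chi_{\Omega_i}D^2f_i$. By the symmetry of second derivatives, Lemma \ref{lem:closed} applies.
\end{proof}

\section{Curves of distortion below $\sqrt{k/(k-1)}$ have a dominating coordinate map}
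\label{sec:projections}

In this section, we treat the first range in \eqref{eq:range}.

\begin{theorem}\label{thm:Euclid-a}
If $K<\sqrt{k/(k-1)}$, then one of the sets $\Omega_i$ has full measure in $\Omega$.
\end{theorem}

Let $\theta=\sqrt{(k-1)(K^2-1)}<1$. By Lemma \ref{lem:linear}, we have $|DF\,v|\le K|Df_i\,v|$ on $\Omega_i$ for all $v\in\R^n$. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:theta}
\sum_{j\ne i}|Df_j\,v|\le\theta\,|Df_i\,v|\qquad\text{on }\Omega_i.
\end{equation}
For $Q=(Q_1,\ldots,Q_k)\in\SO(n)^k$, let $h_Q=\sum_jQ_jf_j$. On $\Omega_i$, we have $Dh_Q=(I+E)Q_iDf_i$, where $\norm{E}\le\theta$. Therefore $h_Q$ is quasiregular and
\begin{equation}\label{eq:hQ}
|DF\,v|\le C|Dh_Q\,v|,\qquad C=K/(1-\theta),
\end{equation}
almost everywhere in $\Omega$. In particular, $h_Q$ is non-constant, and so $DF\ne0$ almost everywhere.

\begin{lemma}\label{lem:common}
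Suppose that $h=f_1+\cdots+f_k$ is injective near $x_0\in\Omega$. Then there is a ball centered at $x_0$ in which all the maps $h_Q$ are injective.
\end{lemma}

\begin{proof}
Suppose that $h_Q$ is injective near $x_0$. Then it maps a neighborhood $V_Q$ of $x_0$ quasiconformally onto a ball. By \eqref{eq:hQ} and the chain rule, $F\circ h_Q^{-1}$ is $C$-Lipschitz in this ball. Thus, for $x,x'\in V_Q$ and $Q'\in\SO(n)^k$,
\[
|h_{Q'}(x)-h_{Q'}(x')|\ge(1-C|Q-Q'|)\,|h_Q(x)-h_Q(x')|,
\]
where $|Q-Q'|^2=\sum_j\norm{Q_j-Q_j'}^2$. So $h_{Q'}$ is injective in $V_Q$ whenever $|Q-Q'|<1/C$. Since $\SO(n)^k$ is connected, every $h_Q$ is injective near $x_0$. Since it is compact, a finite intersection of the sets $V_Q$ serves for all of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Euclid-a}]
Consider the disjoint open cones
\[
\Gamma_i=\Big\{y\in(\R^n)^k\colon|y_i|>\sum_{j\ne i}|y_j|\Big\}.
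\]
If $y$ lies in none of them, then $|y_1|,\ldots,|y_k|$ are the side lengths of a closed, possibly degenerate, planar polygon. Hence $\sum_jQ_jy_j=0$ for some $Q\in\SO(n)^k$.

Let $x_0$ lie outside the branch set of $h$ and let $B$ be the ball in Lemma \ref{lem:common}. Then $F(x')-F(x)\in\bigcup_i\Gamma_i$ for all distinct $x,x'\in B$. The set of such pairs is connected, so all these differences lie in a single cone $\Gamma_i$. If $x\in B\cap\Omega_j$, then $F(x+te_1)-F(x)\in\Gamma_j$ for small $t>0$ by \eqref{eq:theta}, and hence $j=i$. Thus $x_0$ is regular. Since the complement of the branch set of $h$ is connected and has full measure, the theorem follows.
\end{proof}

\section{Curves in high dimensions have a dominating coordinate map}
\label{sec:high}

In this section, we prove the following theorem, which covers the second range in \eqref{eq:range}.

\begin{theorem}\label{thm:Euclid-b}
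Suppose that
\begin{equation}\label{eq:small}
\gamma\Lambda^{2n+2}\le10^{-8n}.
\end{equation}
Then one of the sets $\Omega_i$ has full measure in $\Omega$.
\end{theorem}

We assume \eqref{eq:small} throughout the section. We also normalize the Lebesgue measure of $\R^n$ so that a ball of radius $r$ has measure $r^n$. Given $\delta>0$, we set
\[
\rho=|F|+\delta\qquad\text{and}\qquad u_i=\max\{|f_i|,\rho/\Lambda\},
\]
so that $\rho/\Lambda\le u_i\le\rho$. Let $u=u_i$ on $\Omega_i$, and $u=\rho$ outside $\bigcup_i\Omega_i$. We say that $F$ is \emph{normalized} in an open set $U\Subset\Omega$ if $|F|>12\Lambda$ on $\partial U$ and, for $\delta=1$,
\begin{equation}\label{eq:normalized}
\int_U\Big(\frac{10\norm{DF}}{u}\Big)^n\le\Theta:=250n^2\Lambda(560\Lambda)^n.
\end{equation}
Finally, a point $z\in\Omega$ is \emph{flat} if $\int_{B(z,r)}\norm{DF}^n=O(r^{3n})$ as $r\to0$.

The theorem is a consequence of two propositions.

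\begin{proposition}\label{prop:normalize}
If $z\in\Omega$ is not flat, then $\lambda(F-F(z))$ is normalized in a ball centered at $z$ for some $\lambda>0$.
\end{proposition}

\begin{proposition}\label{prop:regular}
If $F$ is normalized in $U$, then every point of $W=\{x\in U\colon|F(x)|<1\}$ is regular.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:Euclid-b} assuming Propositions \ref{prop:normalize} and \ref{prop:regular}]
The points which are not regular form a closed subset $\Sigma$ of $\Omega$, and they are all flat by the propositions. Let $\alpha$ be a component of $\chi_{\Omega_i}\,df_i$. Then $\alpha$ is weakly closed in $\Omega\setminus\Sigma$. By Lemma \ref{lem:closed}, it suffices to show that $\int\alpha\wedge d\varphi=0$ for each smooth $(n-2)$-form $\varphi$ with compact support in $\Omega$.

Let $\tau>0$. For each $z\in\Sigma$, H\"older's inequality gives $\int_{B(z,6r)}\norm{DF}\le\tau r^{n+1}$ for all small $r$. By compactness and the Vitali covering lemma, there are finitely many disjoint balls $B(z_l,r_l)$ with this property, with $r_l\le1$ and centers in $\Sigma\cap\operatorname{spt}\varphi$, for which the balls $B(z_l,3r_l)$ cover $\Sigma\cap\operatorname{spt}\varphi$. Let $\zeta=\min_l\zeta_l$, where $\zeta_l\colon\R^n\to[0,1]$ is $(1/r_l)$-Lipschitz, vanishes in $B(z_l,3r_l)$, and equals one outside $B(z_l,6r_l)$. Then $\zeta\varphi$ has compact support in $\Omega\setminus\Sigma$. Hence
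\[
\Big|\int\alpha\wedge d\varphi\Big|=\Big|\int\alpha\wedge d((1-\zeta)\varphi)\Big|\le C\sum_l\frac1{r_l}\int_{B(z_l,6r_l)}\norm{DF}\le C\tau\sum_lr_l^n\le C'\tau,
\]
where $C$ and $C'$ do not depend on $\tau$. The claim follows.
\end{proof}

Both propositions rely on the Piola identity
\begin{equation}\label{eq:Piola}
\int\nabla\phi\cdot(\adj Df_i)v=0,
\end{equation}
which holds for $v\in\R^n$ and compactly supported $\phi\in W^{1,n}(\Omega)$.

\subsection{A logarithmic estimate}

\begin{lemma}\label{lem:log}
Let $0<\delta\le1/e$ and $T=\log(\Lambda/\delta)$, and suppose that $12T\gamma\Lambda^{n+1}\le1$. Then, for each Lipschitz function $\eta\ge0$ with compact support in $\Omega$,
\[
\int\Big(\frac{\eta\norm{DF}}{Tu}\Big)^n\le\max\Big\{(4\Lambda)^n\int|\nabla\eta|^n,\ 4e^n\int\eta^n\norm{DF}^n\Big\}.
\]
\end{lemma}

\begin{proof}
Set
\[
\ell_i=\max\{1,\log(1/u_i)\},\qquad w_i=\frac1{u_i\ell_i},\qquad\xi_i=\frac{(\adj Df_i)f_i}{u_i}.
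\]
Then $\ell_i\le T$ and $|\xi_i|\le\norm{\adj Df_i}$. The function $t\max\{1,\log(1/t)\}$ is increasing and its second factor is non-increasing. Since $u_i\ge u_j/\Lambda$, this gives $w_i\le\Lambda w_j$ for all $i$ and $j$. Let $w=\sum_j\chi_{\Omega_j}w_j$ and
\[
I=\int(\eta w\norm{DF})^n,\qquad I_0=\int\eta^n\norm{DF}^n.
\]
Both integrals are finite, and it suffices to estimate $I$.

We have $\nabla(\ell_iw_i^n)=-n\kappa_i\ell_iw_i^n\,\nabla u_i/u_i$, where $\kappa_i=1-\frac{n-1}{n\ell_i}$ on $\{u_i<1/e\}$ and $\kappa_i=1$ elsewhere. Apply \eqref{eq:Piola} with $v=e_a$ to the $a$th component of $\eta^n\ell_iw_i^nf_i$, and sum over $a$. This gives
\begin{equation}\label{eq:tested}
\int\eta^n\ell_iw_i^n\,(J_i-\kappa_i\nabla u_i\cdot\xi_i)=-\int(\eta w_i)^{n-1}\nabla\eta\cdot\xi_i.
\end{equation}

Almost everywhere on $\Omega_i$, we have $\nabla u_i\cdot\xi_i\le J_i$. Indeed, equality holds where $u_i=|f_i|$, and elsewhere $|\nabla u_i||\xi_i|\le\norm{DF}^n/\Lambda\le J_i$. Thus the integrand on the left is non-negative on $\Omega_i$, and it is at least $\frac2{3\Lambda}(\eta w\norm{DF})^n$ on $\Omega_i\cap\{u_i<1/e\}$. On the rest of $\Omega_i$, we have $w\le e$. Outside $\Omega_i$, we use the estimate
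\[
|J_i-\kappa_i\nabla u_i\cdot\xi_i|\le2\norm{DF}\norm{\adj Df_i}.
\]
Summing \eqref{eq:tested} over $i$ and using \eqref{eq:pointwise} and H\"older's inequality, we obtain
\[
\frac2{3\Lambda}(I-e^nI_0)-2T\gamma\Lambda^nI\le(1+\gamma\Lambda^{n-1})\norm{\nabla\eta}_{L^n}I^{(n-1)/n}.
\]
If $I>4e^nI_0$, the left side is at least $I/(3\Lambda)$. Since $\gamma\Lambda^{n-1}\le1/12$, we then have $I^{1/n}\le4\Lambda\norm{\nabla\eta}_{L^n}$.
\end{proof}

We also need Morrey's inequality on the unit sphere with an explicit constant: a continuous function $v\in W^{1,n}(\mathbb S^{n-1})$ satisfies
\begin{equation}\label{eq:Morrey}
\max v-\min v\le2\pi n\Big(\fint_{\mathbb S^{n-1}}|\nabla v|^n\Big)^{1/n}.
\end{equation}
Indeed, in polar coordinates centered at $x$, we have $|v(x)-\fint v|\le\fint_{\mathbb S^{n-2}}\int_0^\pi|\nabla v|\,d\theta$. Now apply H\"older's inequality with the weight $\sin^{n-2}\theta$, and use the estimates $\int_0^\pi\sin^{n-2}\theta\,d\theta\le\pi$ and $\int_0^\pi(\sin\theta)^{-\frac{n-2}{n-1}}\,d\theta\le\pi(n-1)$.

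\begin{proof}[Proof of Proposition \ref{prop:normalize}]
Let $S=500n\Lambda$ and $E(r)=\int_{B(z,r)}\norm{DF}^n$. Since $z$ is not flat, $E$ is positive and there are arbitrarily small $r$ for which $E(e^Sr)\le e^{3nS}E(r)$. After translating and scaling the domain and the target, we may assume that $z=0$, $F(0)=0$, $B(0,e^S)\Subset\Omega$, and
\[
E(e^S)=e^{-nS},\qquad E(1)\ge e^{-4nS}.
\]

Let $\delta=e^{-6S}$. Then $T\le7S$, and Lemma \ref{lem:log} applies by \eqref{eq:small}. Let $\eta$ equal one for $|x|\le e^{S/2}$, vanish for $|x|\ge e^S$, and be affine in $\log|x|$ in between. Then $\int|\nabla\eta|^n=n(2/S)^{n-1}$, and the first term in the maximum is the larger one. Therefore
\begin{equation}\label{eq:log-bound}
\int_{B(0,e^{S/2})}\Big(\frac{\norm{DF}}{u}\Big)^n\le\frac{nS}2(56\Lambda)^n=10^{-n}\Theta.
\end{equation}

Since $u\le\rho$, integration in polar coordinates shows that
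\begin{equation}\label{eq:sphere}
\fint_{\partial B(0,t)}\Big(\frac{t\norm{DF}}{\rho}\Big)^n\le(56\Lambda)^n
\end{equation}
for a set of radii $t\in(1,e^{S/2})$ of positive measure. Fix such a radius for which $F$ restricts to a $W^{1,n}$-map on the sphere and Stokes' theorem holds, and let $U=B(0,t)$. By Stokes' theorem, \eqref{eq:pointwise}, and \eqref{eq:sphere},
\[
e^{-4nS}\le K\int_U\sum_iJ_i\le2Kt^{n-1}\fint_{\partial U}\rho\norm{DF}^{n-1}\le\big(56\Lambda\max_{\partial U}\rho\big)^n.
\]
By \eqref{eq:Morrey} and \eqref{eq:sphere}, the oscillation of $\log\rho$ on $\partial U$ is at most $400n\Lambda$. Since $400n\Lambda+\log(56\Lambda)\le S$, we obtain $\rho\ge e^{-5S}=e^S\delta$ on $\partial U$. In particular, $|F|>12\Lambda\delta$ on $\partial U$. Together with \eqref{eq:log-bound}, this shows that $F/\delta$ is normalized in $U$.
\end{proof}

\subsection{Counting the sheets}

For the rest of the section, $F$ is normalized in $U$. Let $\mu$ be the measure on $(\R^n)^k$ given by $\mu(A)=\int_{U\cap F^{-1}A}\norm{DF}^n$. For an open set $V\subset U$ and a point $p=(p_1,\ldots,p_k)\in(\R^n)^k$, let
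\[
\nu_i(y,s)=\nu_i^{V,p}(y,s)=\#\{x\in V\cap\Omega_i\colon f_i(x)=y,\ |F(x)-p|<s\}.
\]
By the area formula, $\nu_i(\cdot,s)$ is integrable on $\R^n$.

A triple $(V,p,R)$ is \emph{admissible} if $|p|<1$, $R\in\{1,\frac12,\frac14,\ldots\}$, and $|F-p|>11\Lambda R$ on $\partial V$. For $V=U$, the last condition is automatic. The \emph{median} $d_i=d_i(V,p,R)$ of an admissible triple is the largest integer $d$ for which $\nu_i(\cdot,8\Lambda R)\ge d$ on at least half of $B(p_i,R)$. Note that also $\nu_i(\cdot,8\Lambda R)\le d_i$ on at least half of this ball. We measure the deviation from the medians by
\begin{align*}
\Delta^+(V,p,R)&=\sum_i\int_{B(p_i,R)}\big(\nu_i(y,5\Lambda R)-d_i\big)_+\,dy,\\
\Delta^-(V,p,R)&=\sum_i\int_{B(p_i,R)}\big(d_i-\nu_i(y,11\Lambda R)\big)_+\,dy.
\end{align*}

\begin{lemma}\label{lem:deviation}
For each admissible triple,
\[
\Delta^\pm(V,p,R)\le20\cdot2^n\gamma\,\mu(B(p,11\Lambda R)).
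\]
\end{lemma}

\begin{proof}
Let $\mathcal E_i$ be the integral of $\norm{DF}\norm{\adj Df_i}$ over $\{x\in V\setminus\Omega_i\colon|F(x)-p|<11\Lambda R\}$. By \eqref{eq:pointwise}, $\sum_i\mathcal E_i\le\gamma\mu(B(p,11\Lambda R))$. We show first that
\begin{equation}\label{eq:translate}
\int_{\R^n}\big(\nu_i(y,s)-\nu_i(y+v,s+3\Lambda R)\big)_+\,dy\le10\,\mathcal E_i
\end{equation}
for $0<s\le8\Lambda R$ and $|v|\le2R$.

Let $\psi\colon\R\to[0,1]$ be a smooth function which equals one on $(-\infty,s]$, vanishes on $[s+\Lambda R,\infty)$, and satisfies $-2/(\Lambda R)\le\psi'\le0$. Let $\beta\in C_c^\infty(\R^n)$ satisfy $0\le\beta\le1$. For $0\le t\le1$, set
\[
\Phi(t)=\int_V\psi(|F-p|-2\Lambda Rt)\,\beta(f_i-tv)\,J_i.
\]
The factor multiplying $J_i$ has compact support in $V$. Differentiating in $t$ and applying \eqref{eq:Piola} to this factor, we obtain
\[
\Phi'(t)=\int_V|\psi'|\,\beta\,\big(2\Lambda RJ_i-\nabla|F-p|\cdot(\adj Df_i)v\big),
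\]
where $\psi'$ and $\beta$ have the same arguments as above. On $\Omega_i$, the last factor is at least $2R(\Lambda J_i-\norm{DF}^n)\ge0$. Elsewhere its absolute value is at most $4\Lambda R\norm{DF}\norm{\adj Df_i}$. Hence $\Phi'\ge-8\mathcal E_i$. By the area formula,
\[
\int\beta(y)\nu_i(y,s)\,dy-\mathcal E_i\le\Phi(0)\le\Phi(1)+8\mathcal E_i\le\int\beta(y)\nu_i(y+v,s+3\Lambda R)\,dy+9\mathcal E_i.
\]
Taking the supremum over $\beta$ gives \eqref{eq:translate}.

Let $B=B(p_i,R)$. Integrating \eqref{eq:translate} over $|v|\le2R$, we obtain
\[
\int_B\int_B\big(\nu_i(y,s)-\nu_i(y',s+3\Lambda R)\big)_+\,dy\,dy'\le10(2R)^n\mathcal E_i.
\]
For $\Delta^+$, take $s=5\Lambda R$ and restrict $y'$ to the set where $\nu_i(y',8\Lambda R)\le d_i$. For $\Delta^-$, take $s=8\Lambda R$ and restrict $y$ to the set where $\nu_i(y,8\Lambda R)\ge d_i$. Both sets have measure at least $R^n/2$, and the claim follows by summing over $i$.
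\end{proof}

Since the medians are integers, the initial bound \eqref{eq:normalized} passes to all smaller scales.

\begin{lemma}\label{lem:monotone}
Each admissible triple $(V,p,R)$ satisfies $\mu(B(p,R))\le3\Lambda\Theta R^n$ and
\begin{equation}\label{eq:Delta}
\Delta^\pm(V,p,R)\le(R/20)^n.
\end{equation}
Moreover, if $|q|<1$ and $|q-p|\le R/2$, then $(V,q,R/2)$ is admissible and
\begin{equation}\label{eq:monotone}
d_i(V,q,R/2)\le d_i(V,p,R).
\end{equation}
\end{lemma}

\begin{proof}
We begin with two observations on a fixed admissible triple. First, suppose that $\mu(B(p,r))\le3\Lambda\Theta r^n$ for all powers of two $r>R$. Since $15000n^2\le52^n$, Lemma \ref{lem:deviation} and \eqref{eq:small} give
\[
\Delta^\pm\le60\cdot2^n\gamma\Lambda\Theta(22\Lambda R)^n=15000n^2\cdot24640^n\gamma\Lambda^{2n+2}R^n\le(R/20)^n.
\]

Second, \eqref{eq:Delta} implies \eqref{eq:monotone}. Indeed, $(V,q,R/2)$ is admissible by the triangle inequality, $B(q_i,R/2)\subset B(p_i,R)$, and $\nu_i^{V,q}(y,4\Lambda R)\le\nu_i^{V,p}(y,5\Lambda R)$. If \eqref{eq:monotone} failed, we would have $\Delta^+(V,p,R)\ge\frac12(R/2)^n>(R/20)^n$.

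It thus suffices to prove that $\mu(B(p,R))\le3\Lambda\Theta R^n$ for $|p|<1$ and all $R=2^j$, $j\in\mathbb Z$. We take $V=U$. Let first $R\ge1$. If $x\in\Omega_i$ satisfies $|f_i(x)-p_i|<R$ and $|F(x)-p|<8\Lambda R$, then $u(x)\le10R$. Hence \eqref{eq:normalized} and the area formula give
\[
\mu(B(p,R))\le\Theta R^n\qquad\text{and}\qquad\sum_i\int_{B(p_i,R)}\nu_i(y,8\Lambda R)\,dy\le\Theta R^n.
\]
In particular, $\sum_id_i(U,p,1)\le2\Theta$.

Let now $R<1$ and suppose that the bound holds for all larger powers of two. By the two observations, \eqref{eq:Delta} and \eqref{eq:monotone} hold for all admissible triples $(U,p,R')$ with $R'\ge R$. Thus $\sum_id_i(U,p,R)\le2\Theta$, and
\[
\mu(B(p,R))\le\Lambda\sum_i\int_{B(p_i,R)}\nu_i(y,5\Lambda R)\,dy\le\Lambda(2\Theta+1)R^n.
\]
This completes the induction.
\end{proof}

\subsection{The local index}

For $z\in W$, we define the \emph{local index} $d_i(z)$ to be the minimum of $d_i(V,F(z),R)$ over all admissible triples $(V,F(z),R)$ with $z\in V$. By \eqref{eq:monotone}, the function $z\mapsto d_i(z)$ is upper semicontinuous.

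\begin{lemma}\label{lem:index}
Each $z\in W$ is the center of arbitrarily small balls $V$ for which $F(z)\notin F(\partial V)$. If $z\in W\cap\Omega_i$, then $d_i(z)\ge1$ and $d_j(z)=0$ for $j\ne i$.
\end{lemma}

\begin{proof}
Let $p=F(z)$. The functions $v_m=\min\{1,\frac1m\log_2^+(1/|F-p|)\}$ have compact support in $U$ and equal one on $U\cap F^{-1}(p)$. By the bound for $\mu$ in Lemma \ref{lem:monotone}, we have $\int_U|\nabla v_m|^n=O(m^{1-n})$. Thus the compact set $U\cap F^{-1}(p)$ has zero $n$-capacity, and hence Hausdorff dimension zero \cite[Chapter 2]{HKM}. Almost every small sphere centered at $z$ therefore misses it.

Suppose that $z\in\Omega_i$. Since $DF(z)$ is injective, there are $a>0$ and a ball $V$ centered at $z$ for which $|F(x)-p|\ge a|x-z|$ on $\overline V$. For $j\ne i$, the Lebesgue point property gives
\[
\int\nu_j(y,8\Lambda R)\,dy\le\int_{B(z,8\Lambda R/a)}\chi_{\Omega_j}J_j=o(R^n).
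\]
Thus $d_j(z)=0$.

Finally, suppose that $d_i(z)=0$. By \eqref{eq:monotone}, there is a neighborhood $V$ of $z$ for which $d_i(V,p,R)=0$ for all small $R=2^{-m}$. Recall that $|DF(z)v|\le\Lambda|Df_i(z)v|$. For small $R$, the ellipsoid $\{x\colon|Df_i(z)(x-z)|<R/2\}$ therefore lies in $V$, and $|f_i-p_i|<R$ and $|F-p|<5\Lambda R$ on it. The integral of $\chi_{\Omega_i}J_i$ over the ellipsoid is $(1+o(1))(R/2)^n$. By the area formula, this is a lower bound for $\Delta^+(V,p,R)$, which contradicts \eqref{eq:Delta}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:regular}]
Let $A_i$ be the closure of $W\cap\Omega_i$ in $W$. By Lemma \ref{lem:index}, $F$ is non-constant on every ball in $W$, and hence $W=\bigcup_iA_i$. By the same lemma and upper semicontinuity, $d_i\ge1$ on $A_i$, and $A_i\cap\Omega_j=\emptyset$ for $j\ne i$.

Fix $i$, write $f=f_i$ and $A=A_i$, and let $G$ be the interior of $A$. On each component of $G$, the map $f$ is a non-constant quasiregular map by \eqref{eq:pointwise}. So $\Omega_i$ has full measure in $G$, and all points of $G$ are regular. Further,
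\[
W\cap\Omega_i\subset W\setminus\bigcup_{j\ne i}A_j\subset G,
\]
and thus $G$ is dense in $A$. It suffices to show that $Z=A\setminus G$ is empty.

Suppose that $Z\ne\emptyset$. Let $z_0\in Z$ be a point at which $d_i|_Z$ attains its least value $d\ge1$. Fix an admissible triple $(V,F(z_0),R_0)$ with $z_0\in V$ and median $d$. Let
\[
V'=\{x\in V\colon|F(x)-F(z_0)|<\sigma\},
\]
where $0<\sigma\le R_0/4$ is so small that $\overline{V'}\subset V\cap W$. By Lemma \ref{lem:monotone}, the triple $(V,F(z),R)$ is admissible and has median at most $d$ whenever $z\in\overline{V'}$ and $R=2^{-m}\le R_0/2$.

\medskip
\emph{Step 1. If $z\in Z\cap\overline{V'}$, $z'\in A\cap\overline{V'}$, and $f(z)=f(z')$, then $z=z'$.}

Suppose that $z\ne z'$, and let $p=F(z)$ and $p'=F(z')$. We choose $R\le R_0/32$ and neighborhoods $V_1,V_2\subset V$ of $z$ and $z'$ for which $(V_1,p,R)$ and $(V_2,p',R)$ are admissible, $|p-p'|<44\Lambda R$, and the sets
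\[
V_1\cap\{|F-p|<11\Lambda R\}\qquad\text{and}\qquad V_2\cap\{|F-p'|<11\Lambda R\}
\]
are disjoint. If $p=p'$, take disjoint balls given by Lemma \ref{lem:index} and a small $R$. If $p\ne p'$, take $V_1=V_2=V$ and the power of two $R$ satisfying $22\Lambda R\le|p-p'|<44\Lambda R$.

The medians of these two triples are at least $d_i(z)\ge d$ and $d_i(z')\ge1$, respectively. Since $p_i=p_i'$, the bound \eqref{eq:Delta} for $\Delta^-$ shows that
\[
\nu_i^{V,p}(y,55\Lambda R)\ge d+1
\]
for all $y\in B(p_i,R)$ outside a set of measure at most $2(R/20)^n$. On the other hand, $d_i(V,p,16R)\le d$. By \eqref{eq:Delta} for $\Delta^+(V,p,16R)$, such points $y$ form a set of measure at most $(16R/20)^n$. This is impossible, since $2\cdot20^{-n}+(4/5)^n<1$.

\medskip
By Step 1, there is an open ball $B$ centered at $f(z_0)$ whose closure misses the compact set $f(A\cap\partial V')$. Let $X=A\cap V'\cap f^{-1}B$. Then $f\colon X\to B$ is proper.

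\medskip
\emph{Step 2. We have $f(X)=B$.}

The set $f(X)$ is non-empty and closed in $B$. If it is not all of $B$, there is an open ball in $B\setminus f(X)$ whose boundary contains a point $f(z)$ with $z\in X$. By Lemma \ref{lem:index}, $z$ has a neighborhood $V_1\subset V'\cap f^{-1}B$ for which $(V_1,F(z),R)$ is admissible for all small $R=2^{-m}$. The median is at least one, and $V_1\cap\Omega_i\subset X$. By \eqref{eq:Delta} for $\Delta^-$, the set $B(f(z),R)\setminus f(X)$ has measure at most $(R/20)^n$. But the touching ball fills asymptotically half of $B(f(z),R)$ as $R\to0$, a contradiction.

\medskip
\emph{Step 3. A degree argument.}

Let $Y=f(Z\cap X)$. By Step 1 and properness, $Y$ is closed in $B$ and $f\colon Z\cap X\to Y$ is a homeomorphism. By Steps 1 and 2, $f$ maps the open set $X\setminus Z\subset G$ properly onto $B\setminus Y$. Since $f$ is quasiregular there, it maps each component $D$ of $X\setminus Z$ onto a component of $B\setminus Y$ with some degree $m_D\ge1$. Every component of $B\setminus Y$ arises in this way. Note also that $\partial D\subset(Z\cap X)\cup f^{-1}(\partial B)$.

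Let $B_0\Subset V'\cap f^{-1}B$ be a ball centered at $z_0$. Since $z_0\in Z$, there are points $a\in B_0\cap G$ and $b\in B_0\setminus A$. Fix a continuous map $g\colon\R^n\to\R^n$ which equals $e_1$ outside $B_0$ and has exactly two zeros, one of local degree $1$ at $a$ and one of local degree $-1$ at $b$. For instance, one may interpolate $(|x|^2-1,x_2,\ldots,x_n)$ to $e_1$ outside a large ball and precompose with a diffeomorphism.

Define $\tilde g=g\circ(f|_{Z\cap X})^{-1}$ on $Y$ and $\tilde g=e_1$ on $\partial B$. This map is continuous and has no zeros on the compact set $Y\cup\partial B$. Extend it continuously to $\overline B$. For each component $D$ of $X\setminus Z$, we have $g=\tilde g\circ f$ on $\partial D$. By the multiplication formula for the Brouwer degree,
\[
\deg(g,D,0)=\deg(\tilde g\circ f,D,0)=m_D\deg(\tilde g,f(D),0).
\]
The left side is one if $a\in D$ and zero otherwise. Hence $\tilde g$ has non-negative degree on every component of $B\setminus Y$ and positive degree on one of them. By additivity, $\deg(\tilde g,B,0)>0$. This is absurd, since $\tilde g$ is constant on $\partial B$. Thus $Z=\emptyset$, and the proof is complete.
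\end{proof}

\section{Proofs of main theorems}
\label{sec:last}

It remains to verify \eqref{eq:small} and to pass from Euclidean spaces to manifolds.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:W21}]
Each of the conditions in \eqref{eq:range} implies $K<2^{n/2-1}$. We check that the second implies \eqref{eq:small}. For $n\ge3$, we have
\[
\frac{2\log\Lambda}{n-1}\le\frac{9\log K}n\qquad\text{and}\qquad\frac{n(n+1)}{(n-1)(n-2)}\le1+\frac{15}n.
\]
Since $\log K<cn$, we also have $K^{60/n}\le2$. Therefore
\[
\big(\gamma\Lambda^{2n+2}\big)^{2/(n-1)}\le\frac{9\log K}{n}\,K^{4+60/n}\le18c\le10^{-24}\le10^{-16n/(n-1)},
\]
as required.

Let now $F\colon M\to N$ be as in either theorem. The hypothesis on $K$ is a strict inequality, so it is also satisfied by some $K_1>K$. Let $M_i\subset M$ be the set where $DF$ is non-zero and has dominating index $i$.

Let $x\in M$. Choose orientation preserving charts $\varphi$ at $x$ and $\psi_i$ at $f_i(x)$ whose differentials at these points are isometries. Let $\widetilde F=(\psi_1\times\cdots\times\psi_k)\circ F\circ\varphi^{-1}$, defined in a small ball centered at $\varphi(x)$. The passage from $F$ to $\widetilde F$ multiplies $\norm{DF}$ and each $J_{f_i}$ by factors which are uniformly as close to one as we wish, if the ball is small enough. Since $\sum_i|J_{f_i}|\le\norm{DF}^n$ by Lemma \ref{lem:linear}, we may thus assume that $\widetilde F$ is a $K_1$-quasiregular $\vol^\times_{(\R^n)^k}$-curve and has the same dominating index as $F$ almost everywhere.

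We apply Theorem \ref{thm:Euclid-a}, Theorem \ref{thm:Euclid-b}, or Proposition \ref{prop:W21} to $\widetilde F$. It follows that $x$ has a neighborhood in which either $F$ is constant or one of the sets $M_i$ has full measure. These $k+1$ alternatives are mutually exclusive and define open subsets of $M$. Since $M$ is connected and $F$ is non-constant, one set $M_{i_0}$ has full measure in $M$. By Lemma \ref{lem:linear}, $f_{i_0}$ is the unique dominating coordinate map and \eqref{eq:others} holds.
\end{proof}

\end{document}
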